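# Modular units modulo character eta quotients: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For squarefree $M$, Raghava determined the group of modular units on $X_0(M)$ modulo constants and the least modular powers of the character eta quotients. We give a simpler proof of the full theorem. The exponent vectors of the units form an ideal in a group ring, which disposes of all odd torsion. One substitution reduces even level to odd level. The two lattices that remain have diagonal bases, from which the cyclic summands and their generators can be read off.

## 1. The theorem and earlier work

Let $M>1$ be squarefree with $k$ prime factors. Its positive divisors form a group $G_M\cong(\mathbb Z/2)^k$ under multiplication modulo squares. For a nontrivial character $\chi$ of $G_M$, let $u_\chi$ be the least positive power of
$$\prod_{d\mid M}\eta(d\tau)^{\chi(d)}$$
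that is a modular function on $\Gamma_0(M)$. Let $Q_M$ be the group of modular units on $X_0(M)$ modulo the subgroup generated by the constants and the $u_\chi$.

Put $\kappa_2=1$ if $M$ is even, and $\kappa_4=1$ if some prime $p\equiv3\pmod 4$ divides $M$. Otherwise these numbers are $0$.

**Theorem** (Raghava [R, Theorem 1.1]). *The group $Q_M$ is a finite $2$-group.*

1. *For odd $M$ with $k\ge3$ and even $M$ with $k\ge4$, its cyclic summands are as follows, where summands of order one are omitted.*

| order | multiplicity |
|---|---|
| $2^{k-2}$ | $k+\binom k2-\kappa_2-\kappa_4$ |
| $2^{k-3}$ | $\binom k3+\kappa_4$ |
| $2^{k-4}$ $(k\ge4)$ | $\binom k4+\kappa_2$ |
| $2^{k-s}$ $(5\le s\le k-1)$ | $\binom ks$ |

2. *For $k=1$, and for odd $M$ with $k=2$, we have $Q_M=0$. For even $M$ with $k=3$, we have $Q_M\cong(\mathbb Z/2)^5$.*

3. *For $M=2p$ with $p\equiv1,3,5,7\pmod 8$ prime, $Q_M$ is respectively $0$, $(\mathbb Z/2)^2$, $(\mathbb Z/2)^2$, $\mathbb Z/2$.*

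**The known proof.** The only earlier proof I know is that of [R, §3]. It computes the exponents defining the $u_\chi$ and expands the modularity conditions in inclusion–exclusion coordinates. This gives congruences coupling the coordinates of single primes, pairs and triples. It then makes a separate $3$-adic analysis and derives a formula for $|Q_M|$. Large $k$ is handled by two changes of variables. The levels $pq$, $2p$ and $2pq$ each get their own argument, and the last two need a bound on the exponent as well as the order formula.

**What is new.** The proof below rests on three observations.

- The lattice of units is an ideal of $\mathbb Z[G_M]$, so $2^k$ kills $Q_M$ (§2). This replaces the analysis at odd primes.
- For every odd $m$, the group $Q_{2m}$ is a direct sum of two groups defined at level $m$ (§3). This replaces the coupled congruences at even level and both exponent bounds.
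- In suitable product bases, the lattices at level $m$ are diagonal (§4). One table then covers large $k$, $pq$ and $2pq$ together.

The order formula becomes a corollary. We also obtain explicit generators of the cyclic summands (§6).

Two ingredients are standard. The averaging identity in Lemma 2 is familiar from unit indices of multiquadratic fields; see [BLS] for that subject. Lemma 4, with $g_i$ the primes and $c_i=1$, is the Smith form of the Sylvester–Hadamard matrix and also appears in [R, Lemma 3.1]. Here we exploit the freedom to choose $g_i$ and $c_i$. Both lemmas are proved below.

**The one quoted result.** Like [R], we start from the classical description of modular units. Write elements of $\mathbb Z[G_M]$ as $r=\sum_{d\mid M}r_d[d]$, with $[1]=1$, and put
$$\deg r=\sum r_d,\qquad \pi(r)=\prod d^{\,r_d}\in G_M,\qquad A(r)=\sum d\,r_d,\qquad B(r)=\sum \frac Md\,r_d .$$

**Eta criterion** (Newman [N], Ligozat [L], Takagi [T]; see also [Y, Proposition 3.5 and Theorem 3.6]). *The map $r\mapsto f_r=\prod_{d\mid M}\eta(d\tau)^{r_d}$ is an isomorphism from*
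$$U_M=\{r:\ \deg r=0,\ \ \pi(r)=1,\ \ A(r)\equiv B(r)\equiv0 \bmod 24\}$$
*onto the group of modular units on $X_0(M)$ modulo constants.*

For every character $\chi$, including the trivial one, put $v_\chi=\sum_d\chi(d)[d]$. For an additive subgroup $N\subseteq\mathbb Z[G_M]$, put
$$E(N)=\sum_\chi\,(N\cap\mathbb Zv_\chi),\qquad Q(N)=N/E(N).$$
For $\chi\ne1$, the exponent vector of $u_\chi$ generates $U_M\cap\mathbb Zv_\chi$ by definition. For $\chi=1$ this intersection is zero. Hence $Q_M\cong Q(U_M)$.

## 2. The units form an ideal

Let $(\ell,t)$ be $(2,8)$ or $(3,3)$, and let $m$ be the part of $M$ prime to $\ell$. Since $d^2\equiv1\pmod t$ for all $d\mid m$, there is a ring homomorphism
$$\rho:\mathbb Z[G_m]\to\mathbb Z/t,\qquad [d]\mapsto d .$$

**Lemma 1.** *The condition $A(r)\equiv B(r)\equiv0\pmod t$ is equivalent to*

- *$\rho(r)=0$, if $M=m$;*
- *$\rho(a)=\rho(b)=0$, if $M=\ell m$ and $r=a+[\ell]b$ with $a,b\in\mathbb Z[G_m]$.*

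*In particular, it defines an ideal of $\mathbb Z[G_M]$, namely the one generated by $\ker\rho$.*

*Proof.* We have $m/d\equiv md\pmod t$ for $d\mid m$. In the first case, $A(r)\equiv\rho(r)$ and $B(r)\equiv m\rho(r)$. In the second,
$$A(r)\equiv\rho(a)+\ell\rho(b),\qquad B(r)\equiv m\bigl(\ell\rho(a)+\rho(b)\bigr),$$
and the determinant $m(1-\ell^2)$ is invertible modulo $t$. ∎

Define $K_M$ in the same way as $U_M$, with $8$ in place of $24$.

**Lemma 2.** *The group $Q_M$ is a finite $2$-group, and multiplication by $3$ induces an isomorphism $Q(K_M)\to Q(U_M)$.*

*Proof.* By Lemma 1 and the identity
$$\pi([g]r)=g^{\deg r}\,\pi(r),\tag{1}$$
both $U_M$ and $K_M$ are ideals. If $N$ is any ideal and $r\in N$, then $rv_\chi\in N\cap\mathbb Zv_\chi$, because $[g]v_\chi=\chi(g)v_\chi$. Since $\sum_\chi v_\chi=2^k$, we get $2^kr\in E(N)$. Thus $Q(N)$ is a finite $2$-group.

Now $3K_M\subseteq U_M\subseteq K_M$. Multiplication by $3$ and inclusion therefore induce maps in both directions between $Q(K_M)$ and $Q(U_M)$. Both composites are multiplication by $3$, which is bijective on a finite $2$-group. ∎

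## 3. From even level to odd level

From now on $t=8$, and $m$ is the odd part of $M$, with $n$ prime factors. Inside $\mathbb Z[G_m]$ put
$$J=\ker\rho,\qquad J_0=\{r\in J:\deg r=0\},\qquad K=\{r\in J_0:\pi(r)=1\}.$$
By Lemma 1, $K=K_m$. So $Q_M\cong Q(K)$ when $M$ is odd.

**Lemma 3.** *We have $Q_{2m}\cong K/2E(J_0)\ \oplus\ Q(J)$.*

*Proof.* Identify $\mathbb Z[G_{2m}]$ additively with $\mathbb Z[G_m]^2$ by
$$r=a+[2]b\ \longmapsto\ (a+b,\ b).\tag{2}$$
We have $\deg r=\deg(a+b)$ and $\pi(r)=2^{\deg b}\,\pi(a+b)$. If $b\in J$, then $\deg b$ is even, since $\deg b\equiv\rho(b)\pmod2$. Lemma 1 therefore shows that $K_{2m}$ corresponds to $K\times J$.

The character vectors of level $2m$ are $(1-[2])v$ and $(1+[2])v$, where $v$ runs over the character vectors of level $m$. They correspond to $(0,-v)$ and $(2v,v)$.

The multiples of the vectors $(0,-v)$ that lie in $K\times J$ generate $0\times E(J)$. A multiple $(2ev,ev)$ lies in $K\times J$ exactly when $ev\in J_0$, and it is then congruent to $(2ev,0)$ modulo $0\times E(J)$. So $E(K_{2m})$ corresponds to $2E(J_0)\times E(J)$. Now apply Lemma 2. ∎

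## 4. Diagonal bases at odd level

Assume $n\ge1$, and let $V=\sum_\chi\mathbb Zv_\chi\subseteq\mathbb Z[G_m]$.

**Lemma 4.** *Let $g_1,\dots,g_n$ be any basis of $G_m$, and let $c_1,\dots,c_n$ be odd integers. For $S\subseteq\{1,\dots,n\}$ put $w_S=\prod_{i\in S}([g_i]-c_i)$. Then the $w_S$ form a basis of $\mathbb Z[G_m]$, and the $2^{n-|S|}w_S$ form a basis of $V$.*

*Proof.* The pairs $\{1,[g_i]\}$ and $\{1,[g_i]-c_i\}$ have the same integer span. So do the pairs $\{1+[g_i],1-[g_i]\}$ and $\{2,[g_i]-c_i\}$: each spans the elements $x+y[g_i]$ with $x+y$ even. Take products over $i$, noting that the $v_\chi$ are exactly the products $\prod_i(1\pm[g_i])$. ∎

Choose the basis so that $g_i\equiv1\pmod4$ for $i\ge2$. If $\kappa_4=0$, the primes dividing $m$ will do. Otherwise take a prime $g_1\equiv3\pmod4$, and multiply every other prime $\equiv 3\pmod 4$ by $g_1$. We use Lemma 4 twice, with
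$$y_S=\prod_{i\in S}([g_i]-1),\qquad z_S=\prod_{i\in S}([g_i]-g_i).$$
Write $y_i=y_{\{i\}}$.

**Lemma 5.** *The lattice $J$ has basis $8$ and $z_S$ $(S\ne\varnothing)$. The lattice $K$ has basis $2^{1+\kappa_4}y_1$, $\ 2y_i$ $(i\ge2)$ and $y_S$ $(|S|\ge2)$.*

*Proof.* The first claim holds because $\rho(1)=1$ and $\rho(z_S)=0$ for $S\neq\varnothing$.

For $|S|\ge2$ we have $\deg y_S=0$, $\pi(y_S)=1$ by (1), and $\rho(y_S)=\prod_{i\in S}(g_i-1)=0$ in $\mathbb Z/8$. So these $y_S$ lie in $K$. Since $\pi(y_i)=g_i$, an element $x_0+\sum_i x_iy_i$ lies in $K$ exactly when $x_0=0$, all $x_i$ are even, and $8\mid(g_1-1)x_1$. ∎

**Lemma 6.** *If $n\ge2$, then $E(J)=J\cap V$ and $E(J_0)=E(K)=K\cap V$.*

*Proof.* The product $\rho(v_\chi)=\prod_{p\mid m}(1+\chi(p)p)$ has at least two factors, all even. It vanishes modulo $8$ unless $\chi(p)\equiv p\pmod4$ for every $p\mid m$. So at most one $v_\chi$ lies outside $J$. Consequently, if a sum $\sum e_\chi v_\chi$ with $e_\chi\in\mathbb Z$ lies in $J$, then so does each of its terms. This gives $E(J)=J\cap V$.

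If the sum also has degree zero, its term with $\chi=1$ vanishes. The other terms have degree zero. They lie in $K$ because $\pi(v_\chi)=1$: each prime of $m$ divides an even number, $2^{n-1}$, of the divisors. Thus $J_0\cap V\subseteq E(K)$. Both $E(J_0)$ and $K\cap V$ lie between $E(K)$ and $J_0\cap V$, so all four groups are equal. ∎

## 5. Proof of the theorem

Lemma 2 shows that $Q_M$ is a finite $2$-group.

**At least two odd primes.** Let $n\ge2$. By Lemma 6, $Q(K)=K/(K\cap V)$ and $Q(J)=J/(J\cap V)$. Compare the bases in Lemma 5 with the bases $2^{n-|S|}y_S$ and $2^{n-|S|}z_S$ of $V$. Each quotient is the direct sum of the cyclic groups listed for it here.

| group | generator | order |
|---|---|---|
| $Q(K)$ | $2^{1+\kappa_4}y_1$ | $2^{\max(n-2-\kappa_4,\,0)}$ |
| $Q(K)$ | $2y_i$ $(2\le i\le n)$ | $2^{n-2}$ |
| $Q(K)$ | $y_S$ $(\lvert S\rvert\ge2)$ | $2^{n-\lvert S\rvert}$ |
| $Q(J)$ | $8$ | $2^{\max(n-3,\,0)}$ |
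| $Q(J)$ | $z_S$ $(S\ne\varnothing)$ | $2^{n-\lvert S\rvert}$ |

If $M$ is odd, then $k=n$ and $Q_M$ is given by the first three rows. For $k=2$ all their orders are $1$. For $k\ge3$ they give the multiplicities in part 1.

If $M$ is even, then $k=n+1$, and $Q_M\cong K/2E(K)\oplus Q(J)$ by Lemmas 3 and 6. So we double the orders in the first three rows, including orders equal to $1$, and adjoin the last two rows. For $k=3$ this gives $(\mathbb Z/2)^3\oplus(\mathbb Z/2)^2$. For $k\ge4$:

- rows three and five give $\binom ns+\binom n{s-1}=\binom ks$ summands of order $2^{k-s}$ for each $2\le s\le k$;
- rows one and two give $k-1-\kappa_4$ summands of order $2^{k-2}$ and $\kappa_4$ of order $2^{k-3}$;
- row four gives one summand of order $2^{k-4}$.

These are the multiplicities in part 1.

**At most one odd prime.** If $M=p$ is prime, every element of degree zero is a multiple of the character vector $1-[p]$. So $Q_M=0$.

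Finally let $M=2p$. The least positive multiple of $v_\pm=1\pm[p]$ in $J$ is $e_\pm v_\pm$, where $e_\pm=8/\gcd(8,p\pm1)$. Hence $E(J_0)=\mathbb Ze_-v_-$ and $K=\mathbb Z\operatorname{lcm}(2,e_-)v_-$. Also $J$ and $E(J)$ have indices $8$ and $2e_+e_-$ in $\mathbb Z[G_p]$. The two summands in Lemma 3 therefore have orders
$$\gcd(2,e_-)\qquad\text{and}\qquad e_+e_-/4 .$$
For $p\equiv1,3,5,7\pmod8$, these pairs of orders are $(1,1)$, $(2,2)$, $(2,2)$, $(2,1)$. This proves part 3 and completes the proof. ∎

## 6. Two consequences

**Generators.** Let $n\ge2$. The inverse of (2) is $(x,x')\mapsto x+([2]-1)x'$. By Lemma 2, the cyclic summands of $Q_M$ are therefore generated by the following units:

- $f_{3x}$, for $x$ in the first three rows of the table;
- when $M$ is even, also $f_{3([2]-1)x}$, for $x$ in the last two rows.

For example, writing $\eta_d=\eta(d\tau)$, a basis of $Q_{30}\cong(\mathbb Z/2)^5$ is
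$$\Bigl(\frac{\eta_3}{\eta_1}\Bigr)^{12},\quad\Bigl(\frac{\eta_5}{\eta_1}\Bigr)^{6},\quad\Bigl(\frac{\eta_1\eta_{15}}{\eta_3\eta_5}\Bigr)^{3},\quad\Bigl(\frac{\eta_1^3\eta_6}{\eta_2^3\eta_3}\Bigr)^{3},\quad\Bigl(\frac{\eta_1^5\eta_{10}}{\eta_2^5\eta_5}\Bigr)^{3}.$$

**The order formula** of [R, Theorem 3.3]. Let $k\ge2$ and $\Lambda_\chi=\prod_{p\mid M}(p+\chi(p))$. Then
$$|Q_M|=2^{\,k2^{k-1}-2k-2\kappa_2-\kappa_4}\prod_{\chi\ne1}\frac8{\gcd(8,\Lambda_\chi)} .$$
To see this, let $I$ be the degree-zero part of $\mathbb Z[G_M]$, and let $V_0$ be the span of the $v_\chi$ of level $M$ with $\chi\neq1$. Lemma 5 and (2) give $[I:K_M]=2^{k+2\kappa_2+\kappa_4}$. Lemma 4, whose proof works at any squarefree level, gives $[I:V_0]=2^{k2^{k-1}-k}$ on taking all $c_i=1$. Finally, $\pi(v_\chi)=1$ and $|A(v_\chi)|=B(v_\chi)=\Lambda_\chi$, so $[V_0:E(K_M)]$ is the product over $\chi$ displayed above. The formula follows from $|Q_M|=[I:V_0]\,[V_0:E(K_M)]/[I:K_M]$.
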